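\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oP}{\overline\Phi}

\begin{document}
\title[Extremes of the membrane model]{Extremes of the membrane model on
transitive graphs, regular trees and Galton--Watson trees}
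\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The membrane model is the Gaussian field whose precision operator is the
square of a graph Laplacian. We show that a moment condition on the return
probabilities of the random walk makes its extremes behave like those of
independent Gaussian variables. This gives a Gumbel limit for the maximum over
arbitrary finite sets, on every vertex-transitive graph where the infinite
volume measure exists. For balls of the $m$-regular tree with zero boundary
conditions we settle a question of Cipriani, Dan, Hazra and Ray. For all
$m\ge3$ the unnormalised maximum has a Gumbel limit, but the centering differs
from the infinite volume one by an explicit correction containing a
log-periodic term. We also treat supercritical Galton--Watson trees, where we
obtain a Gumbel limit for the normalised field and, if every vertex has at
least two children, a randomly shifted Gumbel limit for the field itself.
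\end{abstract}
\maketitle

\section{Introduction}
This article concerns the highest points of the membrane model (MM), or discrete
bilaplacian field. Let $\cG$ be an infinite, connected, locally finite graph,
identified with its vertex set, and let $\rho$ be a positive multiple of the
degree function. Changing the multiple only rescales the field. We take
$\rho\equiv1$ on regular graphs and $\rho=\deg$ when dealing with
Galton--Watson trees. For finite $\Lambda\subset\cG$, the MM with zero boundary
conditions outside $\Lambda$ has the law
\begin{equation}\label{eq:measure}
\prob_\Lambda(\mathrm d\vr)\propto
\exp\Big(-\frac12\sum_{x\in\cG}\rho(x)(\Delta\vr_x)^2\Big)
\prod_{x\in\Lambda}\mathrm d\vr_x\prod_{x\notin\Lambda}\delta_0(\mathrm d\vr_x),
\qquad
\Delta\vr_x:=\frac1{\deg x}\sum_{y\sim x}(\vr_y-\vr_x).
\end{equation}

On $\Z^d$ the infinite volume measure exists for $d\ge5$ \cite{Sak}. In these
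dimensions Chiarini, Cipriani and Hazra \cite{CCH} proved Gumbel and Poisson
limits for the extremes in boxes. In $d=4$ the field is log-correlated; its
maximum was treated by Schweiger \cite{Sch} and its extremal process by Ge, Li
and Zhao \cite{GLZ}. For $d=2,3$ see \cite{CDH}.

The work closest to ours is that of Cipriani, Dan, Hazra and Ray \cite{CDHR} on
the $m$-regular tree $\T_m$. For $m\ge3$ they constructed the infinite volume
measure and proved a Gumbel limit for its maximum over balls. With zero boundary
conditions they found the first order of the expected maximum, and they proved
a Gumbel limit when $m\ge14$ and each height is divided by its own standard
deviation. They asked what happens without this normalisation, and they
proposed the study of other rooted trees and of Galton--Watson trees. More
recently, Hartung, Klippel and M\"onch \cite{HKM} used Gaussian comparison to
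obtain Poisson limits for the Gaussian free field on regular trees and random
regular graphs. Cipriani, Hartung, Hazra and Klippel \cite{CHHK} did so for the
zero-average MM on random regular graphs. There is no boundary in these two
works, and the relevant variances are asymptotically constant.

The proofs in \cite{CCH,CDHR}, and in \cite{HKM,CHHK} at fixed degree, estimate
the covariance as a function of the distance. This is hard for the MM near a
boundary, and it is the source of the restriction $m\ge14$. We replace such
estimates by two inequalities between quadratic forms that hold on every graph.
They reduce the study of the extremes to that of the variances, which we then
carry out on regular trees and on Galton--Watson trees.

\section{Main results}
\subsection{The model}
Let $P$ be the transition operator of the simple random walk on $\cG$, with
$k$-step transition probabilities $p_k(x,y)$. Write $\la\cdot,\cdot\ra$ and
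$\|\cdot\|$ for the inner product and norm of $\ell^2=\ell^2(\cG,\rho)$, and
$\ell^2(\Lambda)$ for the subspace of functions vanishing outside $\Lambda$.
The vectors $e_x:=\rho(x)^{-1/2}\one_x$ form an orthonormal basis. The operator
$L:=-\Delta=I-P$ is self-adjoint and injective, and $0\le L\le2$. For $s>0$ we
define $\la f,L^{-s}f\ra\in[0,\infty]$ by the spectral theorem. Expanding
$(I-zP)^{-s}$ and letting $z\uparrow1$ gives
\begin{equation}\label{eq:Ms}
M_s(x):=\la e_x,L^{-s}e_x\ra=\sum_{k\ge0}\binom{k+s-1}{k}p_k(x,x).
\end{equation}
The coefficients increase with $s$ and are of order $(k+1)^{s-1}$. Since
$p_{k+2}(x,x)\ge p_1(x,y)p_k(y,y)p_1(y,x)$, the function $M_s$ is finite
everywhere or nowhere.

\begin{lemma}\label{lem:model}
For finite $\Lambda$ and finitely supported $f$,
\begin{equation}\label{eq:variational}
\Var_\Lambda\la f,\vr\ra=\sup_{h\in\ell^2(\Lambda)}\big(2\la f,h\ra-\|Lh\|^2\big).
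\end{equation}
The centered Gaussian measures $\prob_\Lambda$ converge weakly as
$\Lambda\uparrow\cG$ if and only if $M_2<\infty$. The limit
$\prob=\prob_\cG$ then satisfies $\Var\la f,\vr\ra=\la f,L^{-2}f\ra$. For finite
$\Lambda$, and for $\Lambda=\cG$ when $\prob$ exists, every finitely supported
$f\in\ell^2(\Lambda)$ satisfies
\begin{equation}\label{eq:forms}
\tfrac14\|f\|^2\le\Var_\Lambda\la f,\vr\ra\le\la f,L^{-2}f\ra .
\end{equation}
\end{lemma}
\begin{proof}
The precision operator of \eqref{eq:measure} is
$Q_\Lambda:=\one_\Lambda L^2\one_\Lambda$, which is positive definite on
$\ell^2(\Lambda)$. Both sides of \eqref{eq:variational} equal
$\la \one_\Lambda f,Q_\Lambda^{-1}\one_\Lambda f\ra$. As $\Lambda\uparrow\cG$,
the supremum increases to the supremum over $\ell^2$. The latter is at most
$\la f,L^{-2}f\ra$ by Cauchy--Schwarz, and the choice $h=(L^2+\eps)^{-1}f$ with
$\eps\downarrow0$ shows equality. This proves the assertions on the limit and
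the upper bound. For the lower bound take $h=f/4$ and use $\|L\|\le2$.
\end{proof}

From now on $\Lambda$ is either finite or equal to $\cG$. We denote the
covariance under $\prob_\Lambda$ by $G_\Lambda$, put $G:=G_\cG$, and call
$\psi_x:=\vr_x/\sqrt{G_\Lambda(x,x)}$, $x\in\Lambda$, the normalised field.

\subsection{Main results}
Let $\Phi$ be the standard normal distribution function, $\oP:=1-\Phi$, and
\[
B(N):=\sqrt{2\log N}-\frac{\log\log N+\log(4\pi)}{2\sqrt{2\log N}}.
\]
We say that an array $(Y_{n,x})_{x\in A_n}$ has \emph{Poisson extremes of weight
$w$} if $\sum_{x\in A_n}\delta_{Y_{n,x}}$ converges in law, in the vague topology
of $(-\infty,\infty]$, to a Poisson process with intensity
$w\e^{-\theta}\mathrm d\theta$. In that case
\[
\lim_{n\to\infty}\prob\Big(\max_{x\in A_n}Y_{n,x}\le\theta\Big)=\exp(-w\e^{-\theta}),
\qquad\theta\in\R.
\]
All our limit theorems rest on the following decoupling inequality.

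\begin{theorem}\label{thm:dec}
Let $s>2$ and $K\ge1$. There are $\kappa\in(0,1)$ and $C<\infty$, depending only
on $s$ and $K$, with the following property. For every $\cG$, every $\Lambda$,
every finite non-empty $A\subset\Lambda$ with $\max_AM_s\le K$, and all levels
$u_x\ge0$,
\begin{equation}\label{eq:dec}
\Big|\prob_\Lambda(\psi_x\le u_x\text{ for all }x\in A)-\prod_{x\in A}\Phi(u_x)\Big|
\le C\sum_{x\in A}\e^{-(1+\kappa)u_x^2/2}.
\end{equation}
\end{theorem}

Our first application extends the main theorem of \cite{CDHR} to all
vertex-transitive graphs on which it can be stated. We call $\cG$ non-amenable
if $\|P\|<1$.

\begin{theorem}\label{thm:max}
Suppose that $\cG$ is non-amenable, or that $\cG$ is vertex-transitive and
$\prob$ exists. There are $C,c>0$, depending only on $\cG$, such that for every
$\Lambda$ and every finite non-empty $A\subset\Lambda$,
\begin{equation}\label{eq:rate}
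\sup_{u\in\R}\Big|\prob_\Lambda\Big(\max_{x\in A}\psi_x\le u\Big)-\Phi(u)^{|A|}\Big|
\le C|A|^{-c}.
\end{equation}
If $A_n\subset\Lambda_n$ are finite, $|A_n|\to\infty$ and $B_n:=B(|A_n|)$, then
under $\prob_{\Lambda_n}$ the array $(B_n(\psi_x-B_n))_{x\in A_n}$ has Poisson
extremes of weight $1$.
\end{theorem}

On a vertex-transitive graph, $\prob$ exists exactly when balls of radius $r$
contain at least $cr^5$ vertices (see Section~\ref{sec:dec}). Under $\prob$ the
variance is then constant, so Theorem~\ref{thm:max} describes $\vr$ itself.
For balls of $\T_m$ the theorem contains \cite[Theorem 3]{CDHR}, and it extends
\cite[Theorem 5]{CDHR} from $m\ge14$ to $m\ge3$.

We turn to the unnormalised field in finite volume. In a tree with root $o$ let
$|x|:=d(o,x)$, $V_n:=\{x:|x|\le n\}$ and $N:=|V_n|$. On $\T_m$ we write
$\prob_n:=\prob_{V_n}$, $G_n:=G_{V_n}$ and $q:=m-1$. By \cite[Lemma 9]{CDHR},
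\[
\sigma_m^2:=G(o,o)=\frac{q(q^2+1)}{(q-1)^3}.
\]
The infinite volume centering and scaling are $b_n:=\sigma_mB(N)$ and
$a_n:=\sigma_m/B(N)$. Define
\[
c_m:=\frac{(q+1)(q-1)^2}{q(q^2+q+1)},\qquad
T_n:=c_m(\log_qn)^2\log N,\qquad
F(T):=(q-1)\sum_{k\in\Z}Tq^{-k}\e^{-Tq^{-k}}.
\]
The function $F$ is continuous and positive on $(0,\infty)$, and $F(qT)=F(T)$.

\begin{theorem}\label{thm:tree}
Let $m\ge3$ and
\[
b_n^*:=b_n-a_n\log\frac{T_n}{F(T_n)}.
\]
Under $\prob_n$ the array $((\vr_x-b_n^*)/a_n)_{x\in V_n}$ has Poisson extremes
of weight $1$. In particular,
\[
\lim_{n\to\infty}\prob_n\Big(\frac{\max_{x\in V_n}\vr_x-b_n^*}{a_n}\le\theta\Big)
=\exp(-\e^{-\theta}),\qquad\theta\in\R.
\]
Moreover, if $\mathcal D_n$ is the distance from the maximiser to $V_n^c$, then
\[
\sum_{k\in\Z}\big|\prob_n(\mathcal D_n=k)-\pi_n(k)\big|\to0,\qquad
\pi_n(k):=\frac{(q-1)T_nq^{-k}\e^{-T_nq^{-k}}}{F(T_n)}.
\]
\end{theorem}

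Finally, let $\cT$ be a Galton--Watson tree with law $\PP$, offspring variable
$\xi$ and mean $\mu:=\EE\xi\in(1,\infty)$. Let $Z_n$ be the size of generation
$n$ and $W:=\lim_nZ_n\mu^{-n}$. In the next two theorems either $\Lambda_n=V_n$
for all $n$, or $\Lambda_n=\cT$ for all $n$.

\begin{theorem}\label{thm:GWnorm}
Assume $\EE[\xi\log^+\xi]<\infty$, and condition on $\cT$ being infinite. Then
$\prob$ exists almost surely, and for every $\theta\in\R$,
\[
\prob_{\Lambda_n}\Big(B(N)\big(\max_{x\in V_n}\psi_x-B(N)\big)\le\theta\Big)
\to\exp(-\e^{-\theta})\qquad\text{in probability.}
\]
\end{theorem}

\begin{theorem}\label{thm:GW}
Assume that $q:=\min\{j:\PP(\xi=j)>0\}\ge2$ and that $\EE\xi^{1+\delta}<\infty$
for some $\delta\in(0,1]$. Put
\[
\sigma_*^2:=\frac{q(q^2+1)}{(q+1)(q-1)^3},\qquad
\alpha_n:=\frac{\sigma_*}{\sqrt{2n\log\mu}}.
\]
There is a deterministic sequence $\beta_n\sim\sigma_*\sqrt{2n\log\mu}$, defined
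in \eqref{eq:beta} and depending on the choice of $\Lambda_n$, such that for
almost every $\cT$ the array $((\vr_x-\beta_n)/\alpha_n)_{x\in V_n}$ has Poisson
extremes of weight $W$ under $\prob_{\Lambda_n}$. In particular,
\[
\lim_{n\to\infty}\EE\,\prob_{\Lambda_n}
\Big(\frac{\max_{x\in V_n}\vr_x-\beta_n}{\alpha_n}\le\theta\Big)
=\EE\exp(-W\e^{-\theta}).
\]
\end{theorem}

\subsection{Discussion}
\begin{itemize}[leftmargin=*]
\item It is asked in \cite[Section 2.3]{CDHR} whether the finite volume field
divided by $\sigma_m$ keeps the behaviour of $N$ independent standard Gaussians.
By Theorem~\ref{thm:tree} it does not. The scale and the type of the limit are
unchanged, but
\[
(b_n-b_n^*)/a_n=\log n+2\log\log n+O(1),
\]
and the maximiser lies at distance $\log_qn+2\log_q\log n+O(1)$ from the
boundary. The term $F(T_n)$ cannot be replaced by a constant: the first Fourier
coefficient of $y\mapsto F(q^y)$ is
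$(q-1)\Gamma(1-2\pi\mathrm i/\log q)/\log q\ne0$, and $\log_qT_n$ is dense
modulo $1$.

\item Theorem~\ref{thm:dec} is deduced from the normal comparison lemma
\cite{LLR}. Approximation by independent variables at non-constant levels is
classical for Gaussian sequences with decaying correlations, see H\"usler
\cite{Hus} and H\"usler and Kratz \cite{HK}, and Gaussian comparison is also the
method of \cite{HKM,CHHK}. The additional input here is Lemma~\ref{lem:corr},
which controls the correlations for every $\Lambda$ in terms of on-diagonal
information alone.

\item Theorem~\ref{thm:GWnorm} allows leaves and long unbranched paths, so it
includes Poisson offspring. Such trees have no spectral gap. We do not determine
the law of the unnormalised maximum when $\PP(\xi\le1)>0$.
\end{itemize}

\subsection*{Structure of the article}
Section~\ref{sec:cov} contains the covariance bounds and a representation of the
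boundary effect on $\T_m$. Theorems~\ref{thm:dec} and~\ref{thm:max} are proved in
Section~\ref{sec:dec}, and Theorems~\ref{thm:tree}, \ref{thm:GWnorm}
and~\ref{thm:GW} in Sections~\ref{sec:tree}, \ref{sec:GWnorm} and~\ref{sec:GW}.
The variance asymptotics needed for Theorem~\ref{thm:tree} are computed in
Section~\ref{sec:finer}.

\subsection*{Notation}
Positive constants $C,c$ can change from line to line. We often use Mills'
ratio in the form
\begin{equation}\label{eq:mills}
t\mapsto\e^{t^2/2}\oP(t)\ \text{ is decreasing, and is asymptotic to }
(t\sqrt{2\pi})^{-1}\text{ as }t\to\infty.
\end{equation}
It implies that, uniformly for $|y|\le C\log\log N$,
\begin{equation}\label{eq:level}
N\oP\big(B(N)+y/B(N)\big)=(1+o(1))\e^{-y}.
\end{equation}

\section{A spectral approach to the covariance function}\label{sec:cov}
\subsection{Correlations on general graphs}
Write $r_{xy}:=\E_\Lambda[\psi_x\psi_y]$.

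\begin{lemma}\label{lem:corr}
In the setting of Theorem~\ref{thm:dec}, let $\eta:=1-1/(4K)$ and
$p:=1+2s/(s-2)$. Then
\[
|r_{xy}|\le\eta\quad\text{for distinct }x,y\in A,\qquad
\max_{x\in A}\sum_{y\in A}|r_{xy}|^p\le C(s,K).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:forms} and $M_2\le M_s$, the variance
$v_y:=\Var_\Lambda\la e_y,\vr\ra$ lies in $[1/4,K]$ for $y\in A$. Take
$D\subset A$ and signs $\epsilon_y\in\{\pm1\}$, and set
$f:=\sum_{y\in D}\epsilon_yv_y^{-1/2}e_y$. Then
\[
\la f,\vr\ra=\sum_{y\in D}\epsilon_y\psi_y,\qquad |D|/K\le\|f\|^2\le4|D|.
\]
Since $\|L^{-s/2}e_y\|\le\sqrt K$, the triangle inequality gives
$\la f,L^{-s}f\ra\le4K|D|^2$. H\"older's inequality for the spectral measure of
$f$ gives $\la f,L^{-2}f\ra\le\la f,L^{-s}f\ra^{2/s}\|f\|^{2-4/s}$. Hence by
\eqref{eq:forms},
\begin{equation}\label{eq:sums}
\frac{|D|}{4K}\le\Var_\Lambda\Big(\sum_{y\in D}\epsilon_y\psi_y\Big)
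\le4K^{2/s}|D|^{1+2/s}.
\end{equation}
For $D=\{x,y\}$ the lower bound reads $2\pm2r_{xy}\ge1/(2K)$, which is the first
claim.

Now fix $x\in A$ and $t\in(0,1]$, and choose $D=\{y\in A:|r_{xy}|\ge t\}$ and
$\epsilon_y=\operatorname{sign}r_{xy}$. By Cauchy--Schwarz and \eqref{eq:sums},
\[
t|D|\le\E_\Lambda\Big[\psi_x\sum_{y\in D}\epsilon_y\psi_y\Big]
\le2K^{1/s}|D|^{1/2+1/s}.
\]
Thus $|D|\le(2K^{1/s}/t)^{p-1}$. Integrating against $pt^{p-1}\mathrm dt$ over
$(0,1]$ proves the second claim.
\end{proof}

\subsection{Back to regular trees}\label{sec:back}
On $\T_m$ with $m\ge3$ the operator $L$ has a bounded inverse. Let $\Pi$ be the
orthogonal projection onto
\[
\big(L\,\ell^2(V_n)\big)^\perp=\{w\in\ell^2:Lw=0\text{ on }V_n\}.
\]
Completing the square in \eqref{eq:variational} yields
\begin{equation}\label{eq:proj}
\sigma_m^2-G_n(x,x)=\min_{h\in\ell^2(V_n)}\|L^{-1}\one_x-Lh\|^2
=\|\Pi L^{-1}\one_x\|^2.
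\end{equation}
This is a discrete form of Zaremba's classical relation between the biharmonic
Green function and the projection onto harmonic functions. We evaluate it with
the standard reduction of a tree Laplacian to half-line operators (see for
instance \cite{AF}), whose details we include.

Fix $x\in V_n$ with $\ell:=|x|\ge1$, and let $x=z_0,z_1,\dots,z_\ell=o$ be its
ancestors. Let $U(z,r)$ be the uniform probability vector on the vertices of
generation $r$ in the subtree rooted at $z$. For $1\le j\le\ell$ and $i\ge1$ put
\[
f_{j,i}:=U(z_{j-1},\ell-j+i)-U(z_j,\ell-j+i),\qquad f_{j,0}:=0.
\]
Then
\begin{equation}\label{eq:haar}
\one_x=U(o,\ell)+\sum_{j=1}^\ell f_{j,j},\qquad
\|f_{j,i}\|^2=\begin{cases}(1-1/q)\,q^{1-i},&j<\ell,\\
(1-1/m)\,q^{1-i},&j=\ell.\end{cases}
\end{equation}
Let $\cH_j$ be the closed span of $(f_{j,i})_{i\ge1}$, and let $\cH_0$ be the
space of radial functions in $\ell^2$. The vector $f_{j,i}$ has sum zero, and
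every element of $\cH_0$, or of $\cH_{j'}$ with $j'>j$, is constant on its
support. So these spaces are mutually orthogonal.

Summing over neighbours gives $mPf_{j,i}=f_{j,i-1}+qf_{j,i+1}$. In the
orthonormal basis $(f_{j,i}/\|f_{j,i}\|)_{i\ge1}$ of $\cH_j$ we therefore have
\begin{equation}\label{eq:jacobi}
(Lw)(i)=w(i)-\frac{\sqrt q}{m}\big(w(i-1)+w(i+1)\big),\qquad w(0):=0.
\end{equation}
Each of $\cH_0,\dots,\cH_\ell$ is invariant under the self-adjoint operators $L$
and $\one_{V_n}$. The projection onto it commutes with both, and hence with
$\Pi$. We conclude that
\begin{equation}\label{eq:split}
\sigma_m^2-G_n(x,x)=\|\Pi L^{-1}U(o,\ell)\|^2
+\sum_{j=1}^\ell\|\Pi L^{-1}f_{j,j}\|^2.
\end{equation}

\section{Proof of Theorems~\ref{thm:dec} and~\ref{thm:max}}\label{sec:dec}
\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The normal comparison lemma \cite[Theorem 4.2.1]{LLR} bounds the left-hand side
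of \eqref{eq:dec} by
\begin{equation}\label{eq:NCL}
\frac1{4\pi}\sum_{x\ne y}\frac{|r_{xy}|}{\sqrt{1-r_{xy}^2}}
\exp\Big(-\frac{u_x^2+u_y^2}{2(1+|r_{xy}|)}\Big).
\end{equation}
With $\eta$ and $p$ from Lemma~\ref{lem:corr}, define $\kappa\in(0,1)$ by
\[
\frac1{1+\eta}-\kappa(p-1)=\frac{1+\kappa}2,
\]
and put $w_x:=\e^{-(1+\kappa)u_x^2/2}$. For a pair $x\ne y$ abbreviate
$r:=|r_{xy}|$ and $z:=\e^{-(u_x^2+u_y^2)/2}\le1$.

If $r\le z^\kappa$, then $z^{-r}\le\exp(z^\kappa\log(1/z))\le\e^{1/\kappa}$, so
\[
rz^{1/(1+r)}\le rz^{1-r}\le\e^{1/\kappa}z^{1+\kappa}=\e^{1/\kappa}w_xw_y.
\]
If $r>z^\kappa$, then $r\le r^pz^{-\kappa(p-1)}$. Since $r\le\eta$, we get
\[
rz^{1/(1+r)}\le r^pz^{(1+\kappa)/2}=r^p\sqrt{w_xw_y}\le\tfrac12r^p(w_x+w_y).
\]
By Lemma~\ref{lem:corr}, the sum \eqref{eq:NCL} is thus at most $C(S^2+S)$, where
$S:=\sum_{x\in A}w_x$. This proves \eqref{eq:dec} when $S\le1$, and
\eqref{eq:dec} is trivial when $S>1$.
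\end{proof}

The next lemma reduces convergence of the extremes to a first moment
computation.

\begin{lemma}\label{lem:poisson}
Let $A_n\subset\Lambda_n$ satisfy the assumptions of Theorem~\ref{thm:dec} with
$s,K$ independent of $n$. For $x\in A_n$ let $Y_{n,x}$ be an increasing affine
function of $\vr_x$. Suppose that for some $w>0$ and all $\theta\in\R$,
\[
\max_{x\in A_n}\prob_{\Lambda_n}(Y_{n,x}>\theta)\to0,\qquad
\sum_{x\in A_n}\prob_{\Lambda_n}(Y_{n,x}>\theta)\to w\e^{-\theta}.
\]
Then $(Y_{n,x})$ has Poisson extremes of weight $w$. Suppose in addition that
the sums over subsets $A_n'\subset A_n$ converge to $w'\e^{-\theta}$, where
$0<w'<w$. Then the probability that the maximum is attained in $A_n'$ tends to
$w'/w$.
\end{lemma}
\begin{proof}
We have $\e^{-(1+\kappa)u^2/2}=o(\oP(u))$ as $u\to\infty$. Hence for fixed
$\theta_1$, Theorem~\ref{thm:dec} gives
\begin{equation}\label{eq:factor}
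\prob_{\Lambda_n}(Y_{n,x}\le\Theta_x\text{ for all }x\in A_n)
-\prod_{x\in A_n}\prob_{\Lambda_n}(Y_{n,x}\le\Theta_x)\to0,
\end{equation}
uniformly over all $\Theta_x\in[\theta_1,\infty]$. Given
$\theta_1<\dots<\theta_j$ and $t_1,\dots,t_j\ge0$, let
$g(y):=\sum_it_i\one_{[y>\theta_i]}$. There is a random variable $\Theta$ with
values in $\{\theta_1,\dots,\theta_j,\infty\}$ such that $\{\Theta\ge y\}$ has
probability $\e^{-g(y)}$ for every $y$. Averaging \eqref{eq:factor} over
independent copies $\Theta_x$ of $\Theta$, we find
\[
\E_{\Lambda_n}\e^{-\sum_xg(Y_{n,x})}
=\prod_x\E_{\Lambda_n}\e^{-g(Y_{n,x})}+o(1)
\to\exp\Big(-w\int_\R(1-\e^{-g(y)})\e^{-y}\,\mathrm dy\Big).
\]
So the numbers of points above $\theta_1,\dots,\theta_j$ converge jointly to
those of the Poisson process, which proves the first claim.

By \eqref{eq:factor}, the maxima over $A_n'$ and $A_n\setminus A_n'$ converge
jointly to independent variables with distribution functions
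$\exp(-w'\e^{-\theta})$ and $\exp(-(w-w')\e^{-\theta})$. The first exceeds the
second with probability $w'/w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We first check that $\sup_xM_s(x)<\infty$ for $s=9/4$. If $\cG$ is non-amenable,
then $M_s\le(1-\|P\|)^{-s}$. For vertex-transitive $\cG$, let $V(r)$ be the
volume of a ball of radius $r$. We use the following classical facts, which go
back to Gromov, Trofimov and Varopoulos; see \cite[Sections 5 and 14]{Woe}.
\begin{itemize}
\item Either $V(r)\asymp r^d$ for an integer $d$, or $V(r)/r^d\to\infty$ for
every $d$.
\item If $V(r)\ge cr^d$, then $p_k(x,x)\le Ck^{-d/2}$. If $V(r)\asymp r^d$, then
$p_{2k}(x,x)\asymp k^{-d/2}$.
\end{itemize}
So either $V(r)\asymp r^d$ with $d\le4$, in which case $M_2=\infty$ and $\prob$
does not exist, or $V(r)\ge cr^5$, in which case $M_{9/4}$ is a finite constant.

The Poisson limit now follows from Lemma~\ref{lem:poisson} and \eqref{eq:level}.
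For \eqref{eq:rate} we may assume that $N:=|A|$ is large. Define $u_0$ by
$N\oP(u_0)=\log N$, so that $\e^{-u_0^2/2}\le C(\log N)^{3/2}/N$. For $u\ge u_0$,
Theorem~\ref{thm:dec} bounds the difference in \eqref{eq:rate} by
$CN^{-\kappa/2}$. For $u<u_0$, by monotonicity, both terms are at most
$\Phi(u_0)^N+CN^{-\kappa/2}\le N^{-1}+CN^{-\kappa/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}\label{sec:tree}
For $1\le k\le n$ there are $mq^{n-k}$ vertices at distance $k$ from $V_n^c$,
namely those with $|x|=n+1-k$. They have a common variance, which we write as
\[
G_n(x,x)=\sigma_m^2(1-\eps_{n,k}).
\]
We need the following sharp estimate, whose proof is postponed to
Section~\ref{sec:finer}.

\begin{lemma}\label{lem:finer}
There are $C,c>0$, depending only on $m$, such that for $1\le k\le n$,
\[
\eps_{n,k}\ge ck^2q^{-k},\qquad
\Big|\frac{\eps_{n,k}}{k^2q^{-k}}-c_m\Big|\le C\Big(\frac1k+q^{-(n-k)}\Big).
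\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Fix $\theta$ and put $t:=(b_n^*+a_n\theta)/\sigma_m$. Since $F$ is bounded away
from $0$ and $\infty$, we have $t^2/2\sim\log N$. By \eqref{eq:level},
$N\oP(t)\sim\e^{-\theta}T_n/F(T_n)$. All variances are at most $\sigma_m^2$, so
$\prob_n(\vr_x>\sigma_mt)\le\oP(t)\to0$ uniformly in $x$. In particular the root
is negligible.

For $1\le k\le n$ let $\lambda_{n,k}$ be the expected number of vertices at
distance $k$ from $V_n^c$ with $\vr_x>\sigma_mt$. Set $\lambda_{n,k}:=0$ for the
other $k\in\Z$. As $N\sim mq^n/(q-1)$, we have, uniformly in $1\le k\le n$,
\begin{equation}\label{eq:lambda}
\lambda_{n,k}=(1+o(1))\,\e^{-\theta}\,\frac{(q-1)T_nq^{-k}}{F(T_n)}\,\chi_{n,k},
\qquad
\chi_{n,k}:=\frac{\oP\big(t/\sqrt{1-\eps_{n,k}}\big)}{\oP(t)}.
\end{equation}

Let $k_n:=\lfloor\log_qT_n\rfloor\sim\log_qn$ and write $k=k_n+i$. For fixed
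$i$, Lemma~\ref{lem:finer} gives $t^2\eps_{n,k}/2=T_nq^{-k}+o(1)$, which is
bounded. By \eqref{eq:mills}, $\chi_{n,k}=\exp(-T_nq^{-k})+o(1)$, and hence
\[
\lambda_{n,k_n+i}-\e^{-\theta}\pi_n(k_n+i)\to0.
\]

To sum over $i$, note that \eqref{eq:mills} also gives
$\chi_{n,k}\le\exp(-t^2\eps_{n,k}/2)\le1$. If $i<0$ and $k\ge1$, then
$k_n\le k(1+|i|)$, and the lower bound in Lemma~\ref{lem:finer} yields
\[
t^2\eps_{n,k}\ge c\,T_nq^{-k}(k/k_n)^2\ge c\,q^{|i|}(1+|i|)^{-2}.
\]
So for large $n$, the quantity $\lambda_{n,k_n+i}$ is at most $Cq^{-i}$ when
$i\ge0$, and at most $Cq^{|i|}\exp(-cq^{|i|}(1+|i|)^{-2})$ when $i<0$. The same
summable bounds hold for $\pi_n(k_n+i)$. By dominated convergence,
\begin{equation}\label{eq:l1}
\sum_{k\in\Z}\big|\lambda_{n,k}-\e^{-\theta}\pi_n(k)\big|\to0.
\end{equation}
Since $\sum_k\pi_n(k)=1$ and $\T_m$ is non-amenable, Lemma~\ref{lem:poisson}
proves the first claim.

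For the second claim it suffices to consider subsequences along which
$T_nq^{-k_n}\in[1,q)$ converges. Along such a subsequence $\pi_n(k_n+\cdot)$
converges in $\ell^1(\Z)$ to a strictly positive probability vector $\pi$. By
\eqref{eq:l1} and the last part of Lemma~\ref{lem:poisson},
$\prob_n(\mathcal D_n=k_n+i)\to\pi(i)$ for each $i$. Scheff\'e's lemma upgrades
this to convergence in $\ell^1(\Z)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:GWnorm}}\label{sec:GWnorm}
The function $M_3$ need not be bounded on $\cT$. We show that it is bounded on
most of $V_n$. We use Piau's estimate
\begin{equation}\label{eq:piau}
\EE\big[p_k(o,o)\,\big|\,|\cT|=\infty\big]\le\exp(-ck^{1/6}),
\end{equation}
which holds for general supercritical offspring laws. It follows from
\cite[Theorem 2]{Piau} and is stated in this form in \cite[Table 1]{MS}; the
optimal exponent $1/3$ is obtained in \cite{HMT}. By \eqref{eq:piau}, almost
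every infinite $\cT$ is transient and has $M_3(o)<\infty$, so $\prob$ exists. On
finite trees we set $M_3:=\infty$.

\begin{lemma}\label{lem:tight}
If $\EE[\xi\log^+\xi]<\infty$, then
\[
\lim_{K\to\infty}\limsup_{\ell\to\infty}\mu^{-\ell}\,
\EE\,\#\{x:|x|=\ell,\ M_3(x)>K\}=0.
\]
\end{lemma}
\begin{proof}
We use the size-biased tree of \cite{LPP}. Take a path $x_0,x_1,\dots,x_\ell=o$
in which $x_i$ is the parent of $x_{i-1}$. For $i\ge1$ give $x_i$ a further
$\hat\xi_i-1$ children, called side children, where the $\hat\xi_i$ are
independent and $\PP(\hat\xi_i=j)=j\PP(\xi=j)/\mu$. Let $x_0$ and all side
children be the roots of independent copies of $\cT$. The normalised expectation
in the lemma equals the probability that $M_3(x_0)>K$ in this tree. We build
these trees for all $\ell\ge1$ from a single infinite i.i.d.\ sequence of
families of side trees, and a single tree at $x_0$.

\smallskip\emph{Step 1: a recursion.}
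For $y\ne x_0$ let $\tau$ be the time the walk from $y$ takes to reach the
neighbour of $y$ closer to $x_0$. For $t\le0$ let $f_y(t)$ be the expectation of
$\e^{t\tau}\one_{[\tau<\infty]}$. Conditioning on the first step gives
\[
1/f_y(t)=\e^{-t}\deg y-\sum_wf_w(t),
\]
where $w$ runs over the other neighbours of $y$. Write $f_y,f_y',f_y''$ for the
limits of this function and of its derivatives as $t\uparrow0$. Differentiating
twice and using $f_y\le1$, we get
\begin{equation}\label{eq:rec}
f_y'\le f_y\Big(\deg y+\sum_wf_w'\Big),\qquad
f_y''\le f_y^2\Big(2\Big(\deg y+\sum_wf_w'\Big)^2+\sum_wf_w''\Big).
\end{equation}

\emph{Step 2: the side trees.}
Let $w$ be a side child or a child of $x_0$, with subtree $\cT_w$. If $\cT_w$ is
infinite, then almost surely $f_w<1$ by transience. Also $\{\tau=k+1\}$ has
probability at most $p_k^{\cT_w}(w,w)$, so $\EE[f_w'';|\cT_w|=\infty]<\infty$ by
\eqref{eq:piau}.

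If $\cT_w$ is finite, the mean hitting time of the parent of $w$ from any vertex
of $\cT_w$ is at most $2|\cT_w|^2$, by the commute time identity. The Markov
property then gives $f_w''\le8|\cT_w|^4$. Conditioned on extinction the tree is
subcritical, so its size has finite mean. Altogether
$\EE[(f_w'')^{1/4}]<\infty$, and clearly $f_w'\le f_w''$.

With sums over the side children $w$ of $x_i$, define the i.i.d.\ pairs
\[
\gamma_i:=\sum_w(1-f_w),\qquad D_i:=1+\hat\xi_i+\sum_w(f_w'+f_w'').
\]
Then $\PP(\gamma_i>0)>0$ and $\EE[D_i^{1/4}\mid\hat\xi_i]\le C\hat\xi_i$. By
Jensen's inequality and our moment assumption,
$\EE\log D_i\le4\EE\log(C\hat\xi_i)<\infty$. So almost surely $D_i=\e^{o(i)}$,
whereas $\omega_i:=\prod_{j=1}^i(1+\gamma_j)^{-1}$ decays at least exponentially.
Hence $U_i:=\sum_{j\ge i}\omega_jD_j$ satisfies $\sum_iU_i^2<\infty$ almost
surely.

\smallskip\emph{Step 3: the path.}
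Write $f_i:=f_{x_i}$ for $1\le i\le\ell$, and put $f_{\ell+1}:=1$ and
$f'_{\ell+1}:=f''_{\ell+1}:=0$. Step 1 gives
\begin{equation}\label{eq:fi}
1/f_i=1+\gamma_i+(1-f_{i+1})\ge1+\gamma_i.
\end{equation}
By \eqref{eq:rec} and downward induction on $i$,
\[
\omega_{i-1}f_i'\le\omega_i(D_i+f_{i+1}')\le U_i,\qquad
\omega_{i-1}^2f_i''\le3U_i^2+\omega_i^2f_{i+1}''.
\]
Thus $f_1''\le3\sum_iU_i^2$ for every $\ell$. Next, \eqref{eq:fi} implies
$(1-f_i)^{-1}\le1+\min\{\gamma_i^{-1},(1-f_{i+1})^{-1}\}$. With
$J:=\min\{i:\gamma_i>0\}<\infty$, it follows that
$(1-f_1)^{-1}\le J+1/\gamma_J$ whenever $\ell\ge J$.

Finally, the first return time to $x_0$ has generating function
$h(t)=\e^t(\deg x_0)^{-1}\sum_{w\sim x_0}f_w(t)$, and
$\sum_kp_k(x_0,x_0)\e^{tk}=1/(1-h(t))$. Since $\binom{k+2}2\le3k^2$ for $k\ge1$,
\[
M_3(x_0)\le1+\frac{3h''}{(1-h)^2}+\frac{6(h')^2}{(1-h)^3},
\]
with all functions evaluated at $t=0-$. Here $1-h\ge(1-f_1)/\deg x_0$ and
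$h'\le h''\le4\max_{w\sim x_0}f_w''$. So on $\{J\le\ell\}$ we have
$M_3(x_0)\le\Xi$, for an almost surely finite variable $\Xi$ that does not depend
on $\ell$. The probability in question is at most $\PP(\Xi>K)+\PP(J>\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GWnorm}]
Let $u:=B(N)+\theta/B(N)$ and $A:=\{x\in V_n:M_3(x)\le K\}$. For large $n$,
Theorem~\ref{thm:dec} on $A$ and a union bound on $V_n\setminus A$ give
\[
\Big|\prob_{\Lambda_n}\Big(\max_{x\in V_n}\psi_x\le u\Big)-\Phi(u)^N\Big|
\le2N\oP(u)\frac{|V_n\setminus A|}N+CN\e^{-(1+\kappa)u^2/2},
\]
where $C$ and $\kappa$ depend only on $K$. On survival
$N\oP(u)\to\e^{-\theta}$, and the last term tends to $0$. By the Kesten--Stigum
theorem (see \cite{LPP}), $\liminf_nN\mu^{-n}\ge W>0$ almost surely on survival.
Summing Lemma~\ref{lem:tight} over generations shows that
$\limsup_n\mu^{-n}\EE|V_n\setminus A|\to0$ as $K\to\infty$. The claim follows
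from Markov's inequality, letting first $n$ and then $K$ tend to infinity.
\end{proof}

\section{Proof of Theorem~\ref{thm:GW}}\label{sec:GW}
In this section $\rho=\deg$ on all trees and $m:=q+1$, so that
$\sigma_*^2=\sigma_m^2/m$. Consider a rooted tree in which every vertex has at
least two children. Sum the inequality
$2|f(x)f(y)|\le f(x)^2/\sqrt2+\sqrt2f(y)^2$ over all pairs in which $y$ is a
child of $x$. Since $j/\sqrt2+\sqrt2\le\frac{2\sqrt2}3(j+1)$ for $j\ge2$, we get
$\|P\|\le2\sqrt2/3$. Thus $L\ge\lambda_0:=1-2\sqrt2/3$. In particular
$M_3\le\lambda_0^{-3}$, and all variances are at most $\lambda_0^{-2}$.

We localise the variance by polynomial approximation of the inverse, as is done
for band matrices in \cite{DMS}. For $R\ge1$ and $x\in V_n$ let
\[
v_R(x):=\frac1{4\deg x}\sum_{j=0}^{R-1}
\big\la e_x,(I-\tfrac14Q_{\Lambda_n})^je_x\big\ra.
\]
Expanding the powers gives sums over closed paths of length at most $2(R-1)$. So
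$v_R(x)$ is determined by the ball of radius $R-1$ around $x$, the degrees of its
vertices, and which of them lie in $\Lambda_n$.

\begin{lemma}\label{lem:local}
Let $\vartheta:=1-\lambda_0^2/4$.
\begin{enumerate}[label=(\alph*)]
\item $v_R(x)$ is non-decreasing in $R$, and
$v_R(x)\le G_{\Lambda_n}(x,x)\le(1+C\vartheta^R)v_R(x)$.
\item If $|x|\ge R$, then $v_R(x)\le\sigma_*^2$.
\item For $\eps>0$ there are $R_0$ and $c_\eps>0$ such that, for $n\ge2R_0$, the
expected number of $x$ with $|x|=n-R_0$ and $v_{R_0}(x)\ge\sigma_*^2-\eps$ is at
least $c_\eps\mu^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $\ell^2(\Lambda_n)$ we have $0\le I-Q_{\Lambda_n}/4\le\vartheta$. So the
$j$-th term of the sum lies in $[0,\vartheta^j]$, the term $j=0$ equals $1$, and
$v_R(x)\to G_{\Lambda_n}(x,x)$ as $R\to\infty$.

(b) Attach one more $q$-ary subtree to the root. This does not change $v_R(x)$,
and all degrees in the new tree are at least $m$. The distance of the walk from
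$x$ now decreases with probability at most $1/m$ at each step. It can therefore
be coupled to stay at or above the corresponding distance on $\T_m$, which has
the same parity. Hence $p_k(x,x)\le p_k^{\T_m}(o,o)$ and $M_2(x)\le\sigma_m^2$.
By (a) and \eqref{eq:forms} in the new tree,
$v_R(x)\le M_2(x)/\deg x\le\sigma_*^2$.

(c) With a probability that is positive and independent of $n$, a vertex of
generation $n-2R_0$ starts a subtree whose first $2R_0$ generations are $q$-ary.
For its descendants $x$ in generation $n-R_0$, the value $v_{R_0}(x)$ is the same
as for the infinite volume model on $\T_m$ with $\rho=m$. By the proof of (a),
that value tends to $\sigma_*^2$ as $R_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GW}]
For $n\ge4$ and $u\ge0$ put $R:=\lfloor n/4\rfloor$ and
\[
H_n(u):=\sum_{2R\le|x|\le n}\oP\big(u/\sqrt{v_R(x)}\big),\qquad
h_n(u):=\EE H_n(u).
\]
The function $h_n$ is continuous and decreases strictly from
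$h_n(0)\ge\mu^n/2>1$ to $0$. Define $\beta_n$ by
\begin{equation}\label{eq:beta}
h_n(\beta_n)=1,
\end{equation}
and let $u_n=u_n(\theta):=\beta_n+\alpha_n\theta$.

\smallskip\emph{Step 1: the mean.}
By Lemma~\ref{lem:local}, for small $\eps>0$ and large $n$,
\[
c_\eps\mu^n\oP\big(u/\sqrt{\sigma_*^2-\eps}\big)\le h_n(u)\le C\mu^n\oP(u/\sigma_*).
\]
Hence $\beta_n\sim\sigma_*\sqrt{2n\log\mu}$, so that
$\alpha_n\beta_n\to\sigma_*^2$ and $\oP(u_n/\sigma_*)=\mu^{-n+o(n)}$. The
vertices with $v_R(x)<\sigma_*^2-\eps$ contribute an exponentially small amount
to $h_n(u_n)$ and to $h_n(\beta_n)$. Uniformly in
$v\in[\sigma_*^2-\eps,\sigma_*^2]$, \eqref{eq:mills} gives
\[
\oP(u_n/\sqrt v)=(1+o(1))\,\e^{-\theta\sigma_*^2/v}\,\oP(\beta_n/\sqrt v).
\]
Letting $n\to\infty$ and then $\eps\to0$, we obtain $h_n(u_n)\to\e^{-\theta}$.

\smallskip\emph{Step 2: concentration.}
The von Bahr--Esseen inequality \cite{BE} states that
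$\EE|\sum_iX_i|^{1+\delta}\le2\sum_i\EE|X_i|^{1+\delta}$ for independent centered
variables $X_i$. It gives $\EE|Z_{j+1}-\mu Z_j|^{1+\delta}\le C\mu^j$. Hence
$Z_j\mu^{-j}$ is bounded in $L^{1+\delta}$, and
$\EE|V_j|^{1+\delta}\le C\mu^{j(1+\delta)}$.

Write $H_n(u_n)=\sum_{|z|=R}X_z$, where $X_z$ collects the terms of the
descendants of $z$. By the locality of $v_R$, the variable $X_z$ is a function of
the subtree $\cT_z$. Given the tree up to generation $R$, the $X_z$ are thus
i.i.d.\ with mean $\mu^{-R}h_n(u_n)$. By Lemma~\ref{lem:local}(b),
$0\le X_z\le|\cT_z\cap V_n|\,\oP(u_n/\sigma_*)$. Therefore
\[
\EE\big|H_n(u_n)-Z_R\mu^{-R}h_n(u_n)\big|^{1+\delta}
\le C\mu^R\big(\mu^{n-R}\mu^{-n+o(n)}\big)^{1+\delta}=\mu^{-\delta n/4+o(n)}.
\]
This is summable in $n$. So almost surely
\begin{equation}\label{eq:H}
H_n(u_n(\theta))\to W\e^{-\theta}
\end{equation}
for all rational $\theta$, and by monotonicity locally uniformly in $\theta$.

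\smallskip\emph{Step 3: the true variances.}
By Lemma~\ref{lem:local}(a),
\[
H_n(u_n)\le\sum_{2R\le|x|\le n}\prob_{\Lambda_n}(\vr_x>u_n)
\le H_n\big((1-C\vartheta^R)u_n\big).
\]
Since $\vartheta^Ru_n=o(\alpha_n)$, the middle sum tends to $W\e^{-\theta}$ by
\eqref{eq:H}.

Almost surely $|V_j|=O(\mu^j)$. The $O(\mu^{n/2})$ vertices with
$\sqrt n\le|x|<2R$ have variance at most $\sigma_*^2+o(1)$, by
Lemma~\ref{lem:local} with radius $\lfloor\sqrt n\rfloor$. They contribute at
most $\mu^{-n/2+o(n)}$. The $\e^{O(\sqrt n)}$ remaining vertices contribute
$o(1)$, because the variances are bounded and so
$\prob_{\Lambda_n}(\vr_x>u_n)\le\e^{-cn}$ for every $x$. Finally $W>0$ almost
surely by the Kesten--Stigum theorem. Lemma~\ref{lem:poisson} now applies with
$w=W$, and the annealed statement follows by bounded convergence.
\end{proof}

\section{Finer estimate on the variance and proof of Lemma~\ref{lem:finer}}
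\label{sec:finer}
\begin{proof}[Proof of Lemma~\ref{lem:finer}]
We use the notation of Section~\ref{sec:back} with $\ell=n+1-k$, and compute the
terms of \eqref{eq:split}. All implicit constants depend only on $m$.

\smallskip\emph{The radial term.}
Applying $L$ shows that $g:=L^{-1}U(o,\ell)$ is given by
$g(y)=\frac q{q-1}q^{-\max\{\ell,|y|\}}$. A radial function is harmonic on $V_n$
exactly when it is constant on $V_{n+1}$. Since $\sum_{y\in V_{n+1}}g(y)=O(k)$,
\begin{equation}\label{eq:radial}
\|\Pi g\|^2=\frac1{|V_{n+1}|}\Big(\sum_{y\in V_{n+1}}g(y)\Big)^2
+\sum_{|y|>n+1}g(y)^2=O(k^2q^{-n}).
\end{equation}

\emph{The other terms.}
Fix $1\le j\le\ell$ and work in the coordinates of \eqref{eq:jacobi}. Put
\[
\zeta(i):=q^{i/2}-q^{-i/2},\qquad\gamma:=\frac{q+1}{q-1},\qquad b:=j+k.
\]
One checks from \eqref{eq:jacobi} that $\zeta$ solves $L\zeta=0$, and that
$L^{-1}$ maps the $j$-th basis vector to
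\[
g_j(i)=\gamma\big(q^{-|i-j|/2}-q^{-(i+j)/2}\big)
=\gamma\,\zeta(\min\{i,j\})\,q^{-\max\{i,j\}/2}.
\]
The vector $f_{j,i}$ is supported in $V_n$ if and only if $i<b$. So an element of
$\cH_j$ is harmonic on $V_n$ exactly when it is a multiple of $\zeta$ on
$\{1,\dots,b\}$, its other coordinates being arbitrary. Consequently
\[
\delta_{j,k}:=\frac{\|\Pi L^{-1}f_{j,j}\|^2}{\|f_{j,j}\|^2}
=\frac{\big(\sum_{i\le b}g_j(i)\zeta(i)\big)^2}{\sum_{i\le b}\zeta(i)^2}
+\sum_{i>b}g_j(i)^2.
\]
The last sum is $O(q^{-k})$. For the other two we have
\begin{align*}
\sum_{i\le b}g_j(i)\zeta(i)
&=\gamma q^{-j/2}\sum_{i\le j}\zeta(i)^2+\gamma\zeta(j)\sum_{i=j+1}^{j+k}(1-q^{-i})
=\gamma q^{j/2}\big((1-q^{-j})k+O(1)\big),\\
\sum_{i\le b}\zeta(i)^2&=\frac{q^{b+1}}{q-1}+O(b).
\end{align*}
The first of these is at least $\gamma q^{j/2}k/4$, and the second lies between
$q^b/4$ and $2q^b$. Since $bq^{-b}=O(1/k)$, we obtain, uniformly in $j$ and $k$,
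\begin{equation}\label{eq:delta}
\delta_{j,k}\ge ck^2q^{-k},\qquad
\delta_{j,k}=\gamma^2\,\frac{q-1}q\,k^2q^{-k}\big((1-q^{-j})^2+O(1/k)\big).
\end{equation}

\emph{Summation.}
All terms of \eqref{eq:split} are non-negative and $\|f_{1,1}\|^2\ge1/2$, so the
term $j=1$ gives $\eps_{n,k}\ge ck^2q^{-k}$. By \eqref{eq:haar},
$\|f_{j,j}\|^2=(q-1)q^{-j}$ for $j<\ell$, and $\|f_{\ell,\ell}\|^2=O(q^{-\ell})$.
Inserting \eqref{eq:radial} and \eqref{eq:delta} into \eqref{eq:split} yields
\[
\frac{\sigma_m^2\,\eps_{n,k}}{k^2q^{-k}}
=\gamma^2\,\frac{q-1}q\sum_{j\ge1}(q-1)q^{-j}(1-q^{-j})^2
+O\Big(\frac1k+q^{-\ell}\Big).
\]
The series equals
\[
1-\frac2{q+1}+\frac1{q^2+q+1}=\frac{q(q^2+1)}{(q+1)(q^2+q+1)}.
\]
The main term is therefore $(q+1)(q^2+1)/(q^3-1)=\sigma_m^2c_m$, as required.
\end{proof}

\end{document}
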